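\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=$(\roman*)$,leftmargin=*}

\title[Null-controllability of weakly diffusive equations]{A necessary and sufficient geometric condition for the null-controllability of weakly diffusive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
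We characterize the measurable sets $\omega\subset\R$ from which the equation $\partial_tf+F(|D_x|)f=\mathbf 1_\omega h$ is exactly null-controllable, for every regular symbol $F$ of order $m>1/2$. This includes the weakly dissipative fractional heat equations, where $F(r)=r^m$ and $1/2<m\le1$. The criterion is the finiteness of an explicit integral, which is comparable to the minimal control time and gives its exact value when $m=1$. For $F(r)=r^m$ with $m<1/2$, it is still sufficient but no longer necessary. In every dimension, we prove that a regular symbol gives null-controllability from all thick sets if and only if $1/F$ is integrable at infinity. We also find the optimal exponent $m/(1-m)$ in the exponential thickness required of a control support when $F(r)=r^m$, $0<m<1$. These results address the two problems raised by Alphonse and Koenig.
\end{abstract}

\maketitle

\section{Introduction}

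We study the exact null-controllability of the systems
\begin{equation}\label{E}\tag{$E_F$}
\left\{\begin{aligned}
&\partial_tf(t,x)+F(|D_x|)f(t,x)=h(t,x)\mathbf 1_\omega(x),\quad t>0,\ x\in\R^n,\\
&f(0,\cdot)=f_0\in L^2(\R^n),
\end{aligned}\right.
\end{equation}
where $F:[0,+\infty)\to\R$ is continuous and tends to $+\infty$, and $\omega\subset\R^n$ is measurable. The model case is the fractional heat equation, $F(r)=r^m$, whose generator is $(-\Delta)^{m/2}$. Most of the existing theory rests on the following notion.

\begin{dfn}
A measurable set $\omega\subset\R^n$ is \emph{thick} if $\inf_x|\omega\cap B(x,L)|>0$ for some $L>0$.
\end{dfn}

Thickness is equivalent to null-controllability for the heat equation \cite{EV,WWZZ}, and for the fractional heat equation with $m>1$ \cite{AB}. It is equivalent to stabilizability for every $m>0$ \cite{HWW}. Alphonse and Martin \cite{AM} showed that it characterizes rapid stabilization for all symbols as above, and approximate null-controllability with uniform cost under a quasi-analyticity assumption on $F$.

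Exact null-controllability behaves differently when the diffusion is weak. It fails from non-dense sets when $m<1$ \cite{K2}, and for the half heat equation, $m=1$, on the circle and on the line \cite{K1,Li}; see \cite{HK} for the states that can still be controlled. Alphonse and Koenig \cite{AK} singled out two problems: to find the symbols for which thickness is the right condition, and to find the control supports for the other symbols. They made the first progress on the second one. Call $\omega$ \emph{$\alpha$-exponentially thick} if, for some $C>0$,
\[
\forall x\in\R^n,\ \forall r\in(0,1],\qquad|\omega\cap B(x,r)|\ge\exp(-Cr^{-\alpha}).
\]
For $F(r)=r^m$, they proved that this property is sufficient when $\alpha<m\le1$, and necessary with $\alpha=2m/(1-m)$ when $m<1$. They left the critical case $m=1$ open. To our knowledge, the control supports have not been characterized for any of the equations \eqref{E} for which thickness is insufficient.

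We give such a characterization on the line, for all regular symbols of order $m>1/2$, and we show that the threshold $1/2$ cannot be lowered. We solve the first problem for regular symbols in every dimension. We also close the gap between the two exponents of \cite{AK} when $n=1$, and prove that it cannot be closed when $n\ge2$.

The positive results of \cite{AK} come from a spectral inequality and the Lebeau--Robbiano method \cite{LR}. To go beyond them, we rewrite the free equation as $-\Delta u=(F^{-1})^2(-\partial_t)u$. In this form it is local in space, and nonlocal only towards the future. Consequently, between two observed points, a solution is close to a solution of a Dirichlet problem. The latter is estimated with Blaschke products, as in M\"untz's theorem and the moment method \cite{FR,MZ}. We can then run an iteration of Lebeau--Robbiano type, in the direct form of \cite{Mi}, whose time steps depend on the position. Summing such steps along nested gaps is close in spirit to Domar's proof \cite{Do} of Levinson's $\log\log$ theorem \cite{Le,Lo}. For the converse, we superpose resolvents of the Laplacian against an outer function.

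\subsubsection*{Outline of the work} The results are stated in Section \ref{s:results}, and Section \ref{s:tools} collects some tools. Sections \ref{s:pos} and \ref{s:neg} contain the proofs of the positive and negative results for general symbols. Section \ref{s:frac} deals with the fractional heat equations. An observability lemma is proved in the Appendix.

\subsubsection*{Notations}
\begin{enumerate}[label=\textbf{\arabic*.}]
\item $|E|$ is the Lebesgue measure of $E$, and $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$.
\item $\|\cdot\|$ is the norm of $L^2(\R^n)$, and $\|u\|_{t,E}=\|u\|_{L^2((t,+\infty)\times E)}$.
\item $\Pi=\{\mu\in\mathbb C:\Re\mu\ge0\}$.
\item The positive constants $c$ and $C$ may change from line to line.
\end{enumerate}

\section{Statement of the main results}\label{s:results}

The system \eqref{E} is \emph{null-controllable} from $\omega$ in time $T>0$ if every $f_0\in L^2(\R^n)$ can be steered to $f(T,\cdot)=0$ by some $h\in L^2((0,T)\times\omega)$. By duality \cite[Theorem 2.44]{Co}, this is equivalent to the existence of $C$ such that
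\begin{equation}\label{obs}
\forall g\in L^2(\R^n),\qquad\|e^{-TF(|D_x|)}g\|^2\le C\int_0^T\|e^{-tF(|D_x|)}g\|_{L^2(\omega)}^2\dd t.
\end{equation}
We denote by $T_F(\omega)\in[0,+\infty]$ the infimum of such times. It does not change when a constant is added to $F$.

\begin{dfn}
The symbol $F$ is \emph{regular of order} $m>0$ if $\zeta\mapsto\log F(e^\zeta)$ extends holomorphically to a half-strip $\{\Re\zeta>\zeta_0,\ |\Im\zeta|<\theta\}$ with $\theta>\pi/(2m)$, and if its derivative tends to $m$ as $\Re\zeta\to+\infty$ in this half-strip.
\end{dfn}

The functions $r^m$ and $(1+r^2)^{m/2}$ are regular of order $m$, and so are their products with real powers of iterated logarithms. In particular, the symbols $F_{s,\delta}$ and $F_p$ of \cite{AM} are regular.

\subsection{Characterization of the control supports}
Let $\omega\subset\R$ be measurable. We denote by $d_\omega(x,y)$ the measure of the part of $\omega$ lying between $x$ and $y$. For $\lambda>0$, the set
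\[
\big\{y\in\R:\ d_\omega(x,y)\le e^{-\lambda|x-y|}\big\}
\]
is an interval, with endpoints $x\pm\ell_\lambda^\pm(x)$ and length $\ell_\lambda(x)=\ell^+_\lambda(x)+\ell^-_\lambda(x)\in(0,+\infty]$. It shrinks as $\lambda$ grows. One may think of it as the gap of $\omega$ around $x$, as seen at frequency $\lambda$. We set
\[
\Theta_F(\omega)=\lim_{R\to+\infty}\ \sup_{x\in\R}\int_R^{+\infty}\frac{\ell_\lambda(x)}{F(\lambda)}\dd\lambda\in[0,+\infty].
\]
The following theorem is the main result of this work. When $n=1$, it covers all measurable control supports.

\begin{thm}\label{main}
Let $\omega\subset\R$ be measurable, $n\ge1$ and $\Omega=\omega\times\R^{n-1}$.
\begin{enumerate}
\item If $F$ is regular of order $m>1/2$, there is a constant $C$, depending only on $F$, such that
\[
C^{-1}\Theta_F(\omega)\le T_F(\Omega)\le C\,\Theta_F(\omega).
\]
Thus \eqref{E} is null-controllable from $\Omega$ in some time if and only if $\Theta_F(\omega)<+\infty$, and in every time if and only if $\Theta_F(\omega)=0$.
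\item If $F$ is regular of order $1$, then $T_F(\Omega)=\Theta_F(\omega)/\pi$.
\item The upper bound in $(i)$ also holds for $F(r)=r^m$ with $0<m\le1/2$.
\end{enumerate}
\end{thm}

An interval of length $\ell$ carries $\ell/\pi$ Dirichlet modes per unit of frequency. Hence $\Theta_F(\omega)/\pi$ can be read as the tail of a M\"untz series $\sum1/F(\lambda_k)$, taken over the modes that fit in the gaps of $\omega$ around one point. For powers, the criterion takes the following form.

\begin{cor}\label{explicit}
Let $n=1$, $F(r)=r^m$, and let $\omega\subset\R$ be measurable. If $1/2<m<1$, then $T_F(\omega)$ is comparable, with constants depending only on $m$, to
\[
\lim_{\eps\to0}\ \sup_{x\in\R}\int_{x-\eps}^{x+\eps}\bigg(\frac{\log(1/d_\omega(x,y))}{|x-y|}\bigg)^{1-m}\dd y.
\]
If $m=1$, then
\[
T_F(\omega)=\frac1\pi\lim_{\eps\to0}\ \sup_{x\in\R}\int_{x-\eps}^{x+\eps}\log\log\frac1{d_\omega(x,y)}\dd y.
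\]
\end{cor}

Finite positive minimal times do occur, see Example \ref{anytime}. The restriction $m>1/2$ reflects a change in the behaviour of the equation.

\begin{prop}\label{below}
Let $n=1$ and $F(r)=r^m$ with $0<m<1/2$. There is an open set $\omega\subset\R$ with $\Theta_F(\omega)=+\infty$ and $T_F(\omega)=0$.
\end{prop}

\subsection{Null-controllability from thick sets}
For arbitrary subsets of $\R^n$, we have the following necessary condition.

\begin{thm}\label{nec}
Let $F$ be regular of order $m\le1$, and assume that \eqref{E} is null-controllable from $\omega\subset\R^n$ in time $T$. There is $r_0>0$ such that, for all $x\in\R^n$, $0<r\le r_0$ and $\lambda\ge1/r$,
\[
|\omega\cap B(x,r)|\le e^{-\lambda r}\quad\Longrightarrow\quad r\int_{1/r}^\lambda\frac{\dd\rho}{F(\rho)}\le CT,
\]
where $C$ depends only on $F$ and $n$.
\end{thm}

For the half heat equation, this reads $|\omega\cap B(x,r)|\ge\exp(-e^{CT/r})$. Theorem \ref{nec} also leads to the answer to the first problem of \cite{AK}.

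\begin{thm}\label{thick}
Let $F$ be regular of any order, and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\int^{+\infty}\frac{\dd r}{F(r)}<+\infty$.
\item \eqref{E} is null-controllable in every time from every thick set.
\item \eqref{E} is null-controllable in some time from some set that is not dense in $\R^n$.
\end{enumerate}
\end{thm}

The implication $(i)\Rightarrow(ii)$ is the Lebeau--Robbiano argument with suitable time steps; a logarithmic version is due to Duyckaerts and Miller \cite[Theorem 6.1]{DM}. The main point is the converse. It needs some regularity of $F$, see Remark \ref{irregular}.

\begin{ex}
For $F(r)=r\log^\delta(e+r)$, thickness is sufficient if and only if $\delta>1$. When $0<\delta\le1$, the free solutions are entire functions of $x$, and yet no non-dense set is a control support in any time.
\end{ex}

\subsection{Exponential thickness}
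\begin{thm}\label{exponents}
Let $F(r)=r^m$ with $0<m<1$, and let $n\ge1$.
\begin{enumerate}
\item If $T_F(\omega)<+\infty$, then $\omega$ is $\frac m{1-m}$-exponentially thick. This exponent cannot be lowered.
\item If $n=1$ and $\omega$ is $\alpha$-exponentially thick with $\alpha<\frac m{1-m}$, then $T_F(\omega)=0$.
\item For every $\alpha>\frac{nm}{n-m}$, there is an $\alpha$-exponentially thick set $\omega\subset\R^n$ with $T_F(\omega)=+\infty$.
\end{enumerate}
\end{thm}

When $n\ge2$, we have $\frac{nm}{n-m}<\frac m{1-m}$. In that case, no lower bound on $\inf_x|\omega\cap B(x,r)|$ as $r\to0$ can be both necessary and sufficient. We do not obtain a full characterization for general subsets of $\R^n$ with $n\ge2$, nor on the line when $m\le1/2$.

\section{Regular symbols and multipliers in time}\label{s:tools}

\subsection{The inverse symbol}
Let $F$ be regular of order $m$. Since $rF'(r)/F(r)\to m$, the function $F$ is eventually increasing, $F(r)=r^{m+o(1)}$, and
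\begin{equation}\label{rv}
F(\kappa r)\sim\kappa^mF(r)\quad\text{as }r\to+\infty,\text{ locally uniformly in }\kappa>0.
\end{equation}

\begin{lem}\label{inverse}
Let $a>0$ be large enough and $P=F-a$. There is a function $\Lambda$, holomorphic near $\Pi$, whose restriction to $[0,+\infty)$ is the inverse of $P:[\Lambda(0),+\infty)\to[0,+\infty)$. It satisfies $\Lambda\Lambda'\ne0$ on $\Pi$ and $|\Lambda|\to+\infty$ at infinity. If $m>1/2$, then $\Im\Lambda(\mu)$ has the sign of $\Im\mu$, and the even function $\beta(\tau)=|\Im\Lambda(i\tau)|$ satisfies
\[
\beta(\tau)\ge c\min(1,|\tau|),\qquad\beta(\tau)\sim\sin\Big(\frac\pi{2m}\Big)\Lambda(\tau)\quad\text{as }\tau\to+\infty.
\]
\end{lem}

\begin{proof}
Let $\varphi(\zeta)=\log F(e^\zeta)$. After increasing $\zeta_0$, we have $\Re\varphi'>0$ on the convex half-strip, so $\varphi$ is injective there. For $x$ real and large and $|\phi|\le\pi/2$, Rouch\'e's theorem gives a solution $\zeta=x+i\phi/m+o(1)$ of $\varphi(\zeta)=\varphi(x)+i\phi$. It satisfies $i\phi=(m+o(1))(\zeta-x)$. We may therefore define $\Lambda(\mu)=\exp\varphi^{-1}(\log(a+\mu))$, and
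\[
\Lambda(\mu)=F^{-1}(|a+\mu|)\exp\big(i(m^{-1}+o(1))\arg(a+\mu)\big),
\]
where $o(1)\to0$ as $|a+\mu|\to+\infty$. For $a$ large, all the assertions follow, since $\pi/(2m)<\pi$ when $m>1/2$.
\end{proof}

From now on $a$, $P$ and $\Lambda$ are fixed. We also fix $r_*>\max(1,\Lambda(0))$ such that
\begin{equation}\label{growth}
P(r)\ge1\quad\text{and}\quad P(r)/P(r')\le(r/r')^{m/2}\qquad\text{for }r_*\le r\le r'.
\end{equation}

\subsection{Multipliers in time}
Fix $t_0\ge0$, and for $b\in L^2(t_0,+\infty)$ let $\widetilde b(\tau)=\int_{t_0}^{+\infty}e^{it\tau}b(t)\dd t$. Let $q$ be holomorphic near $\Pi$ and bounded on $\Pi$. We denote by $\mathcal M_qb$ the restriction to $(t_0,+\infty)$ of the function on $\R$ whose transform is $q(i\tau)\widetilde b(\tau)$. For a finite set $Z\subset\{\Re\mu>0\}$, we set
\[
B_Z(z)=\prod_{\mu\in Z}\frac{z-\mu}{z+\overline\mu},\qquad\varrho(z,\mu)=\Big|\frac{z-\mu}{z+\overline\mu}\Big|.
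\]
The next lemma is classical Hardy space theory.

\begin{lem}\label{mult}
If $\Re\mu>0$, then $\mathcal M_qe^{-t\mu}=q(\mu)e^{-t\mu}$. Moreover, the norm of $\mathcal M_{B_Z}b$ equals the distance in $L^2(t_0,+\infty)$ from $b$ to the span of the functions $e^{-t\mu}$, $\mu\in Z$.
\end{lem}

\begin{proof}
We may take $t_0=0$. The transform of $e^{-t\mu}$ is $1/(\mu-i\tau)$. The function $(q(z)-q(\mu))/(\mu-z)$ belongs to the Hardy space $H^2$ of the right half-plane. By the Paley--Wiener theorem, its boundary value is the transform of a function supported in $t\le0$. This proves the first assertion.

The transform identifies $L^2(0,+\infty)$ with $H^2$ of the left half-plane. There, the adjoint of $\mathcal M_{B_Z}$ is multiplication by the finite Blaschke product $1/B_Z$, an isometry whose range has codimension $\#Z$. So the kernel of $\mathcal M_{B_Z}$ is the stated span, and $\mathcal M_{B_Z}$ is isometric on its orthogonal complement.
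\end{proof}

\subsection{Reduction to high frequencies and infinite time}
We shall use Kovrijkine's inequality \cite[Theorem 3]{Kov}: if $\omega$ is thick, there is $C$ such that, for all $\lambda\ge1$,
\begin{equation}\label{kov}
\operatorname{Supp}\widehat g\subset\overline{B(0,\lambda)}\quad\Longrightarrow\quad\|g\|\le e^{C\lambda}\|g\|_{L^2(\omega)}.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{finite}
Let $\omega\subset\R^n$ be thick and $T_0>0$. Assume that $\|u(T_0)\|\le C\|u\|_{0,\omega}$ whenever $u(t)=e^{-tP(|D_x|)}g$ and $\widehat g$ has compact support in $\{|\xi|\ge r_*\}$. Then $T_F(\omega)\le T_0$.
\end{lem}

\begin{rk}\label{irregular}
The size of the symbol alone does not decide whether thickness is sufficient. Let $r_2=0$, let $r_j=2^j/j$ for $j\ge3$, and let $F=2^j$ on $[r_{j-1},r_j)$. This step function is comparable to $r\log r$ at infinity. The free solutions are $u=\sum_je^{-2^jt}g_j$, with $\widehat g_j$ supported in $\{r_{j-1}\le|\xi|\le r_j\}$. Since $\prod_{k\ne j}\varrho(2^j,2^k)\ge c$, Lemma \ref{mult} gives $\|g_j\|_{L^2(\omega)}\le C2^{j/2}\|u\|_{0,\omega}$. If $\omega$ is thick, \eqref{kov} then yields $\|u(T)\|\le C_T\|u\|_{0,\omega}$ for all $T>0$. The proof of Lemma \ref{finite} uses no regularity of the symbol, so $T_F(\omega)=0$.
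\end{rk}

\section{Proof of the positive results}\label{s:pos}

\subsection{Proof of Theorem \ref{thick}: $(i)\Rightarrow(ii)$}\label{s:LR}
We may assume that $F\ge1$. Let $\omega$ be thick, let $C$ be the constant in \eqref{kov}, and set
\[
\lambda_k=2^k,\qquad h_k=(2C+3)\frac{\lambda_k}{F(\lambda_k)}+\frac1{\lambda_k},\qquad t_k=2\sum_{j\ge k}h_j.
\]
By $(i)$, $t_k\to0$. Let $T>0$, $u(t)=e^{-tF(|D_x|)}g$ and $\mathcal O=\|u\|_{L^2((0,T)\times\omega)}$. Take $k$ so large that $t_k\le T$ and $F$ increases on $[\lambda_k,+\infty)$. For $t\in(t_k-h_k,t_k)$, the part of $u(t)$ with frequencies $|\xi|>\lambda_k$ has norm at most $e^{-(2C+3)\lambda_k}\|u(t_{k+1})\|$. Applying \eqref{kov} to the other part and averaging in $t$, we get
\[
\|u(t_k)\|\le e^{(C+1)\lambda_k}\big(\mathcal O+e^{-(2C+3)\lambda_k}\|u(t_{k+1})\|\big).
\]
The bounded sequence $X_k=e^{-(C+1)\lambda_k}\|u(t_k)\|$ thus satisfies $X_k\le\mathcal O+X_{k+1}/2$. Hence $X_k\le2\mathcal O$, which gives \eqref{obs}. \qed

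\subsection{Comparison with a Dirichlet problem}
In this subsection and the next two, either $F$ is regular of order $m\in(1/2,1]$, or $F(r)=r^m$ with $m\le1/2$. Let $G=\Lambda^2$ and $Z(r)=\{\mu\in\Pi:G(\mu)=r^2\}$. For large $r$,
\[
Z(r)=\{P(r)\}\ \text{ if }m>\tfrac12,\qquad Z(r)=\big\{r^me^{i\pi mj}-a:j\in\mathbb Z,\ |j|m<\tfrac12\big\}\ \text{ if }m\le\tfrac12.
\]
These are simple zeros of $G-r^2$. We increase $r_*$ if necessary. By these formulas and \eqref{growth}, for $r,r'\ge r_*$ and distinct $\mu\in Z(r)$, $\mu'\in Z(r')$,
\begin{equation}\label{sep}
\Re\mu\ge cP(r),\qquad\varrho(\mu,\mu')\ge c\,\frac{|r-r'|}{r+r'},\qquad\varrho(\mu,\mu')\ge c\ \text{ if }r=r'.
\end{equation}
We also have $|\Im\Lambda(i\tau)|\ge1$ for $|\tau|\ge\tau_0$, with $\tau_0$ large. For $m>1/2$, this is in Lemma \ref{inverse}. For $m\le1/2$, it follows from $|\Im(a+i\tau)^{1/m}|\ge c|\tau|^{1/m-1}$.

Let $\eta\ge0$, which stands for the modulus of the transverse frequency, and let $r(\xi)=(\xi^2+\eta^2)^{1/2}$. We consider the functions
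\begin{equation}\label{sol}
u(t,x)=\int_\R e^{ix\xi-tP(r(\xi))}\psi(\xi)\dd\xi,\qquad t\ge0,\ x\in\R,
\end{equation}
where $\psi\in L^2(\R)$ has compact support in $\{r(\xi)\ge r_*\}$. All constants below are independent of $\eta$ and $\psi$. For an interval $(x_-,x_+)$ of length $\ell$ and for $k\ge1$, we write
\[
\xi_k=k\pi/\ell,\qquad r_k=r(\xi_k),\qquad e_k(x)=\sqrt{2/\ell}\,\sin(\xi_k(x-x_-)).
\]

\begin{lem}\label{dirichlet}
There is $\ell_0\in(0,1]$ with the following property. If $\ell\le\ell_0$ and $t_0\ge0$, there is a function
\[
v(t,x)=\sum_{k\ge1}\ \sum_{\mu\in Z(r_k)}c_\mu e^{-t\mu}e_k(x)
\]
such that
\[
\|u-v\|^2_{t_0,(x_-,x_+)}\le\frac C\ell\sum_\pm\|u(\cdot,x_\pm)\|^2_{L^2(t_0,+\infty)}.
\]
\end{lem}

\begin{proof}
We may take $x_-=0$ and $\pi/\ell_0\ge r_*$. Let $u_k(t)=\int_0^\ell u(t,x)e_k(x)\dd x$. The function $q_k=B_{Z(r_k)}/(r_k^2-G)$ is holomorphic near $\Pi$ and bounded on $\Pi$. For $\mu=P(r(\xi))$, we have $r_k^2-G(\mu)=\xi_k^2-\xi^2$, so that
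\[
B_{Z(r_k)}(\mu)\int_0^\ell e^{ix\xi}e_k(x)\dd x=\sqrt{2/\ell}\;\xi_k\,q_k(\mu)\big(1-(-1)^ke^{i\ell\xi}\big).
\]
We multiply by $e^{-t\mu}\psi(\xi)$ and integrate in $\xi$. By Lemma \ref{mult},
\[
\mathcal M_{B_{Z(r_k)}}u_k=\sqrt{2/\ell}\;\xi_k\,\mathcal M_{q_k}\big(u(\cdot,0)-(-1)^ku(\cdot,\ell)\big).
\]
Define $v$ by projecting each $u_k$ orthogonally, in $L^2(t_0,+\infty)$, on the span of the $e^{-t\mu}$, $\mu\in Z(r_k)$. By Lemma \ref{mult} and Plancherel's theorem, it remains to check that
\[
\sup_{\tau\in\R}\ \sum_{k\ge1}\frac{\xi_k^2}{|r_k^2-G(i\tau)|^2}\le C.
\]
If $|\tau|\le\tau_0$ and $\ell_0$ is small, then $|G(i\tau)|\le\xi_1^2/2$, and the $k$-th term is at most $4/\xi_k^2$. If $|\tau|>\tau_0$, write $G(i\tau)-\eta^2=\zeta^2$ with $\Re\zeta\ge0$. Then
\[
2|\Im\zeta|^2=|G-\eta^2|-\Re(G-\eta^2)\ge|G|-\Re G=2|\Im\Lambda|^2\ge2.
\]
Since $|\xi_k+\zeta|\ge\xi_k$, the $k$-th term is at most $(1+(\xi_k-\Re\zeta)^2)^{-1}$. In both cases the sum is bounded, because $\xi_{k+1}-\xi_k\ge1$.
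\end{proof}

\subsection{A local observability estimate}
Let $\omega\subset\R$ be measurable. For $N$ large and $0<L\le1$, we set
\[
H(N,L)=\frac N{F(N/L)},
\]
which is increasing in $L$. It is the time that the frequency $N/L$ needs to decay by a factor $e^{-N}$.

\begin{prop}\label{local}
There is $C_0\ge1$, depending only on $F$, with the following property. For $A\ge2$, set
\[
\kappa_A=C_0A\ \text{ if }m<1,\qquad\kappa_A=\pi^{-1}\log A+C_0\ \text{ if }m=1.
\]
Let $N$ be large enough, depending only on $A$ and $F$. Let $J$ be the union of three consecutive intervals $I_-,I,I_+$, with $|J|\le\ell_0$ and $|\omega\cap I_\pm|\ge e^{-N}/4$. Then, for all $t_0\ge0$,
\[
\|u\|_{t_0+\kappa_AH(N,|J|),\,I}\le e^{C_0N}\big(\|u\|_{0,\omega\cap J}+e^{-AN}\|u\|_{t_0,J}\big).
\]
\end{prop}

\begin{proof}
In this proof, $c$ and $C$ do not depend on $A$.

\emph{Step 1: choice of the endpoints.} Let $E_\pm=\omega\cap I_\pm$. The function $z\mapsto|E_-\cap(z-E_+)|$ has integral $|E_-||E_+|$ and vanishes outside an interval of length at most $1$. We can therefore choose $z$ with $|E_-\cap(z-E_+)|\ge2e^{-3N}$. Split this set into a left part $E_1$ and a right part $E_2$ of equal measure. By averaging, there is $x_-\in E_1$ such that, with $x_+=z-x_-$,
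\[
\sum_\pm\|u(\cdot,x_\pm)\|^2_{L^2(0,+\infty)}\le e^{3N}\|u\|^2_{0,\omega\cap J}.
\]
The interval $I'=[x_-,x_+]$ lies in $J$ and contains $I$. It also contains the set $E=E_2\cup(z-E_2)\subset\omega$, which is symmetric about its midpoint. Its length satisfies $\ell\ge|E|\ge2e^{-3N}$. Lemma \ref{dirichlet} gives $v$ with
\begin{equation}\label{uv}
\|u-v\|_{t_0,I'}\le Ce^{3N}\|u\|_{0,\omega\cap J}.
\end{equation}
The subset of $I'$ where $|\sin(\xi_k(x-x_-))|<\eps$ has measure at most $\eps\ell$. Taking $\eps=|E|/(2\ell)$, we get
\begin{equation}\label{ek}
\|e_k\|^2_{L^2(E)}\ge|E|^3/(4\ell^3)\ge e^{-9N}.
\end{equation}

\emph{Step 2: low modes.} Let $H=H(N,\ell)\le H(N,|J|)$. Set $K=N$ if $m<1$, and $K=AN$ if $m=1$. Let $p_k=\ell r_k/\pi\ge k$, and write $v=v_1+v_2$, where $v_1$ collects the indices with $p_k\le K$. We claim that, for all $t_1\ge t_0$,
\begin{equation}\label{low}
\|v_1\|_{t_1+h,I'}\le e^{CN}\|v_1\|_{t_1,E},\qquad h=\begin{cases}0&\text{if }m<1,\\(\pi^{-1}\log A+C)H&\text{if }m=1.\end{cases}
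\end{equation}
Fix $k$ with $p_k\le K$, and $\mu\in Z(r_k)$. Let $Z$ be the set of all $\mu'\ne\mu$ that belong to some $Z(r_j)$ with $p_j\le K$ and $j\equiv k\bmod 2$. By the symmetry of $E$, the parts of $v_1$ with even and odd indices are orthogonal in $L^2(E)$. Applying $\mathcal M_{B_Z}$ to the part that contains $k$, we obtain
\[
|B_Z(\mu)|\,\|c_\mu e^{-t\mu}\|_{L^2(t_1,+\infty)}\|e_k\|_{L^2(E)}\le\|v_1\|_{t_1,E}.
\]
The sum $v_1$ has at most $CK\le e^N$ terms. In view of \eqref{ek}, the claim therefore follows from
\begin{equation}\label{blaschke}
-\log|B_Z(\mu)|\le CN+h\Re\mu.
\end{equation}

To prove \eqref{blaschke}, note that $|r_j-r_k|/(r_j+r_k)\ge(j-k)^2/(p_j+p_k)^2$. By \eqref{sep}, for any $M\ge p_k$, the indices with $p_j\le M$ contribute to $-\log|B_Z(\mu)|$ at most
\[
C+C\sum_{1\le i\le M}\log(CM/i)\le CM.
\]
With $M=N$, this settles the case $m<1$.

Let now $m=1$, so that $\mu=P(r_k)$, and take $M=4p_k$. When $p_j>4p_k$, \eqref{growth} gives $s_j:=\mu/P(r_j)\le(p_k/p_j)^{1/2}\le1/2$. The contribution of such an index is
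\[
\log\frac{1+s_j}{1-s_j}\le2s_j+s_j^3.
\]
Since $p_j\ge j$, the terms $s_j^3$ add up to at most $Cp_k$. The terms $2s_j$ with $j\le N+2$ add up to at most $N+2$. For the others, $2s_j\le\mu\int_{j-2}^j\dd p/P(\pi p/\ell)$. As only one parity of $j$ occurs, we get
\[
-\log|B_Z(\mu)|\le C(p_k+N)+\mu\int_N^{AN}\frac{\dd p}{P(\pi p/\ell)}.
\]
By \eqref{rv}, $p/P(\pi p/\ell)=(\pi^{-1}+o(1))H$ as $N\to+\infty$, uniformly for $p\in[N,AN]$ and $\ell\le1$. For $N$ large, the integral is thus at most $(\pi^{-1}\log A+1)H$, and $p_k\le N+H\mu$. This proves \eqref{blaschke}.

\emph{Step 3: high modes.} Lemma \ref{mult}, applied to the sets $Z(r_k)\setminus\{\mu\}$, and \eqref{sep} give $\sum_\mu\|c_\mu e^{-t\mu}\|^2_{L^2(t_0,+\infty)}\le C\|v\|^2_{t_0,I'}$. For $N$ large, the exponents of $v_2$ satisfy $\Re\mu\ge cP(\pi K/\ell)\ge cK/H$. With $t_1=t_0+ANH/(cK)$, we deduce that
\[
\|v_2\|_{t_1,I'}\le Ce^{-AN}\|v\|_{t_0,I'}.
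\]
Together with \eqref{low}, this gives
\[
\|v\|_{t_1+h,I'}\le e^{CN}\big(\|v\|_{t_0,E}+e^{-AN}\|v\|_{t_0,I'}\big).
\]
For $C_0$ large, $t_1+h\le t_0+\kappa_AH$, and \eqref{uv} concludes the proof.
\end{proof}

\subsection{Iteration with time steps depending on the position}
Let $L_N(y)$ be the length of the interval $\{z:d_\omega(y,z)\le e^{-N}\}$. Given $Q\ge2$, we set
\[
N_k=Q^k,\qquad A=C_0Q+1,\qquad S_k(y)=\kappa_A\sum_{j\ge k}H\big(N_j,L_{N_j}(y)\big)\in[0,+\infty].
\]

\begin{prop}\label{iteration}
Assume that $\sup_yL_N(y)\to0$ as $N\to+\infty$. Let
\[
t_k(x)=\sup\{S_k(y):d_\omega(x,y)\le e^{-N_k}\}.
\]
There is $k_0$ such that, for all $k\ge k_0$ and all $u$ of the form \eqref{sol},
\[
\int_\R\int_{t_k(x)}^{+\infty}|u(t,x)|^2\dd t\dd x\le12\,e^{2C_0N_k}\|u\|_{0,\omega}^2.
\]
\end{prop}

\begin{proof}
By assumption, $W(x)=\int_0^x\mathbf 1_\omega$ is a homeomorphism of $\R$. Let $\eps_k=e^{-N_k}/4$, and call \emph{cells of level $k$} the intervals $W^{-1}([i\eps_k,(i+1)\eps_k])$, $i\in\mathbb Z$. For such a cell $I$, let $J$ be its union with its two neighbours, and set
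\[
t_I=\sup\{S_k(y):d_\omega(y,I)\le2\eps_k\},\qquad t_I'=\sup\{S_{k+1}(y):d_\omega(y,I)\le2\eps_k\}.
\]
Let $k$ be large. If $d_\omega(y,I)\le2\eps_k$, then $d_\omega(y,z)\le4\eps_k$ for all $z\in J$, so $|J|\le L_{N_k}(y)\le\ell_0$. Therefore $t_I\ge t_I'+\kappa_AH(N_k,|J|)$, and Proposition \ref{local} gives
\[
\|u\|_{t_I,I}\le e^{C_0N_k}\big(\|u\|_{0,\omega\cap J}+e^{-AN_k}\|u\|_{t_I',J}\big).
\]
This is trivially true if $t_I'=+\infty$. Next, let $\tilde I$ be a cell of level $k+1$ that meets $J$. If $d_\omega(y,\tilde I)\le2\eps_{k+1}$, then $d_\omega(y,I)\le3\eps_{k+1}+\eps_k\le2\eps_k$. Hence $t_{\tilde I}\le t_I'$.

Set $X_k=e^{-C_0N_k}(\sum_I\|u\|^2_{t_I,I})^{1/2}$, where the sum runs over the cells of level $k$. Almost every point belongs to three intervals $J$, so the choice of $A$ gives
\[
X_k\le\sqrt3\,\|u\|_{0,\omega}+\sqrt3\,e^{-N_k}X_{k+1}\le\sqrt3\,\|u\|_{0,\omega}+X_{k+1}/2.
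\]
The sequence $(X_k)$ is bounded because $\|u\|_{0,\R}<+\infty$. Thus $X_k\le2\sqrt3\,\|u\|_{0,\omega}$. It remains to note that $t_I\le t_k(x)$ for $x\in I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficient part}
Assume that $\Theta_F(\omega)<+\infty$. Since $\ell_\lambda$ is non-increasing in $\lambda$, there is $R$ such that
\begin{equation}\label{ellsmall}
\sup_x\ell_\lambda(x)\int_R^\lambda\frac{\dd r}{F(r)}\le C\qquad\text{for all }\lambda>R.
\end{equation}
In particular $\sup_x\ell_\lambda(x)<+\infty$ for $\lambda>R$, so $\omega$ and $\Omega$ are thick. If $1/F$ is integrable at infinity, then $T_F(\Omega)=0$ by Subsection \ref{s:LR}.

Otherwise $m\le1$, and $\sup_x\ell_\lambda(x)\to0$ by \eqref{ellsmall}. Write $L_N=L_N^++L_N^-$, according to the side of $y$. We have $d_\omega(y,y\pm\ell^\pm_\lambda(y))=e^{-\lambda\ell_\lambda^\pm(y)}$. It follows that $L_N\le\ell_\lambda$ when $\ell_\lambda\le1$ and $N>\lambda$, so Proposition \ref{iteration} applies. It also follows that, for fixed $y$, the increasing maps $N\mapsto N/L_N^\pm$ and $\lambda\mapsto\lambda\ell_\lambda^\pm$ are inverse to each other.

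Let us bound $S_k(y)$. All the terms $o(1)$ below are uniform in $y$. By \eqref{rv} and monotonicity, $H(N,sL)/H(N,L)\to s^m\ge s$ as $N\to+\infty$, uniformly in $s,L\in(0,1]$. Hence
\[
H(N,L_N)\le(1+o(1))\sum_\pm H(N,L_N^\pm).
\]
For $N\in[N_{j-1},N_j]$, we also have $H(N_j,L^\pm_{N_j})\le(Q^{1-m}+o(1))H(N,L_N^\pm)$. Integrating with respect to $\dd N/N$ and summing over $j\ge k$, we obtain
\[
S_k(y)\le\frac{\kappa_A(Q^{1-m}+o(1))}{\log Q}\sum_\pm\int_{N_{k-1}}^{+\infty}\frac{\dd N}{F(N/L_N^\pm)}.
\]
We substitute $N=\lambda\ell_\lambda^\pm$. This function is increasing while $\ell^\pm_\lambda$ is non-increasing, so it is locally Lipschitz, with derivative at most $\ell_\lambda^\pm$. Since $\lambda\ge N$, the last sum is at most $\int_{N_{k-1}}^{+\infty}\ell_\lambda(y)F(\lambda)^{-1}\dd\lambda$. Therefore
\[
\limsup_{k\to+\infty}\ \sup_yS_k(y)\le T_Q:=\frac{\kappa_AQ^{1-m}}{\log Q}\,\Theta_F(\omega).
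\]

For $T_1>T_Q$, Proposition \ref{iteration} now gives $\|u\|_{T_1,\R}\le C\|u\|_{0,\omega}$ for the functions \eqref{sol}, uniformly in $\eta$. By Plancherel's theorem in the last $n-1$ variables, $\|u\|_{T_1,\R^n}\le C\|u\|_{0,\Omega}$ for the solutions considered in Lemma \ref{finite}. Their norms are non-increasing in time, so this lemma applies with any $T_0>T_1$. Thus $T_F(\Omega)\le T_Q$.

The choice $Q=2$ gives the upper bounds in $(i)$ and $(iii)$. If $m=1$, then $\kappa_A/\log Q\to1/\pi$ as $Q\to+\infty$, which gives the upper bound in $(ii)$. \qed

\section{Proof of the negative results}\label{s:neg}

\subsection{Superposition of resolvents}
Let $F$ be regular of order $m>1/2$. We use two families of functions $R_\mu$, each with an associated weight $w$. The first one, for $n=1$ and $x_0\in\R$, is
\begin{equation}\label{R1}
\widehat{R_\mu}(\xi)=\frac{e^{-ix_0\xi}}{\xi-\Lambda(\mu)},\qquad w(\xi)=e^{-ix_0\xi}F'(\xi)\mathbf 1_{\xi>\Lambda(0)}.
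\end{equation}
The second one, for $n\ge1$ and $\phi\in C_c^\infty(\R^n)$, is
\begin{equation}\label{R2}
\widehat{R_\mu}(\xi)=\frac{\widehat\phi(\xi)}{|\xi|^2-\Lambda(\mu)^2},\qquad w(\xi)=\widehat\phi(\xi)\frac{F'(|\xi|)}{2|\xi|}\mathbf 1_{|\xi|>\Lambda(0)}.
\end{equation}

\begin{lem}\label{outer}
Assume \eqref{obs}. Let $M>0$ and let $\sigma:\R\to[0,+\infty]$ be measurable, with
\[
\|R_{i\tau}\|_{L^2(\omega)}\le M\min(1,|\tau|)^{-n-2}e^{-\sigma(\tau)},\qquad\tau\ne0.
\]
Set $\sigma^*(\mu)=\frac1\pi\int_\R\frac{\mu\,\sigma(\tau)}{\mu^2+\tau^2}\dd\tau$ for $\mu>0$. Then, writing $P=P(|\xi|)$,
\[
\int_{|\xi|\ge r_*}|w(\xi)|^2P^{-4}e^{2\sigma^*(P)-2TP}\dd\xi\le CM^2,
\]
where $C$ depends only on $F$, $n$, $T$ and the constant in \eqref{obs}.
\end{lem}

\begin{proof}
By monotone convergence, we may assume that $\sigma$ is bounded. Let $\Phi_0$ be the bounded outer function on the right half-plane with boundary modulus $e^{\sigma}$. Then $|\Phi_0(\mu)|=e^{\sigma^*(\mu)}$ for $\mu>0$. Set
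\[
\Phi(\mu)=\frac{\mu^{n+2}\Phi_0(\mu)}{(1+\mu)^{n+4}},\qquad u(t)=\frac1{2\pi}\int_\R\Phi(i\tau)e^{-it\tau}R_{i\tau}\dd\tau.
\]
By Lemma \ref{inverse}, $\|R_{i\tau}\|=O(\min(1,|\tau|)^{-2})$, so the integral converges in $L^2(\R^n)$. The hypothesis gives $\|u(t)\|_{L^2(\omega)}\le CM$.

Fix $t\ge0$ and $\xi$ with $|\xi|\ne\Lambda(0)$. On $\Pi$, the function $\Lambda$ takes real values only on the real axis. Hence $\mu\mapsto\widehat{R_\mu}(\xi)$ has no pole in $\Pi$ if $w(\xi)=0$, and otherwise it has a single pole at $P(|\xi|)$, with residue $-w(\xi)$. It is bounded away from this pole. Closing the contour to the right, we find
\[
\widehat u(t,\xi)=\Phi(P)e^{-tP}w(\xi).
\]
So $u$ is a free solution for the symbol $P$. We conclude with \eqref{obs} and the bound $|\Phi(\mu)|\ge c\mu^{-2}e^{\sigma^*(\mu)}$ for $\mu\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessary part}
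Assume that \eqref{obs} holds on $\Omega$ in time $T$. Apply it to $\widehat g(\xi)=\widehat g_1(\xi_1)\chi(\xi')$, where $|\chi|^2$ tends to the Dirac mass at $\xi'=0$. By Plancherel's theorem in $x'$ and the continuity of $F$, we obtain \eqref{obs} on $\omega\subset\R$. We may thus assume that $n=1$.

For the family \eqref{R1} and $\tau>0$, we have $|R_{\pm i\tau}(x)|=e^{-\beta|x-x_0|}\mathbf 1_{\pm(x-x_0)>0}$, with $\beta=\beta(\tau)$. Splitting the integral at distance $\ell_{2\beta}^\pm(x_0)$ from $x_0$ gives
\[
\|R_{\pm i\tau}\|^2_{L^2(\omega)}\le\Big(1+\frac1{2\beta}\Big)e^{-2\beta\ell_{2\beta}^\pm(x_0)}.
\]
Lemma \ref{outer} applies with $\sigma(\pm\tau)=\beta\ell^\pm_{2\beta}(x_0)$ and $M$ independent of $x_0$. For every large $\mu$, it provides $\mu'\in[\mu,2\mu]$ such that $\sigma^*(\mu')\le T\mu'+C\log\mu$. We divide by $\mu'$ and keep only $|\tau|\ge\mu^2$ in the integral defining $\sigma^*$. This gives
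\[
\sup_{x_0}\int_{\mu^2}^{+\infty}\frac{\beta(\tau)\,\ell_{2\beta(\tau)}(x_0)}{\tau^2}\dd\tau\le\pi T+o(1)\qquad\text{as }\mu\to+\infty.
\]
Substitute $\tau=P(\lambda/3)$. By Lemma \ref{inverse} and \eqref{rv}, for large $\lambda$ we have $2\beta\le\lambda$, hence $\ell_{2\beta}\ge\ell_\lambda$, and
\[
\frac{\beta}{\tau^2}\frac{\mathrm d\tau}{\mathrm d\lambda}\sim\frac{c_m}{F(\lambda)},\qquad c_m=m3^{m-1}\sin\Big(\frac\pi{2m}\Big)>0.
\]
Therefore $c_m\Theta_F(\omega)\le\pi T$. Since $c_1=1$, the proof of Theorem \ref{main} is complete. \qed

\subsection{Wave packets}
Let $F$ be regular and $\xi^0=(1,0,\dots,0)$. Fix $\eps_0>0$ so small that, for large $\lambda$, the function $z\mapsto F(\lambda\sqrt z)$ is holomorphic with non-negative real part on $\{|z-1|\le100\eps_0\}$. For every integer $K\ge1$, there is a cutoff $\chi_K\in C_c^\infty(B(\xi^0,2\eps_0))$, equal to $1$ on $B(\xi^0,\eps_0)$, such that $|\partial^\gamma\chi_K|\le(CK)^{|\gamma|}$ for $|\gamma|\le K$, see \cite[Theorem 1.4.2]{Ho}.

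\begin{lem}\label{packet}
Let $p$ be a polynomial of degree at most $d$, normalized in $L^2(B(\xi^0,\eps_0))$. For large $\lambda$, the free solution
\[
u(t,x)=\int_{\R^n}e^{i\lambda(x-x_0)\cdot\xi-tF(\lambda|\xi|)}\chi_K(\xi)p(\xi)\dd\xi
\]
satisfies, for all $t\ge0$,
\[
\|u(t)\|\ge\lambda^{-n/2}e^{-tF(2\lambda)},\qquad|u|\le e^{C(d+1)},\qquad\|u(t)\|_{L^2(|x-x_0|\ge C_1K/\lambda)}\le e^{C(d+1)-K},
\]
where $C$ and $C_1$ depend only on $F$ and $n$.
\end{lem}

\begin{proof}
The first bound is Plancherel's theorem. Expanding $p$ in Legendre polynomials on a small cube gives $|p|\le e^{C(d+1)}$ on the ball of radius $2$ of $\mathbb C^n$, hence the second bound. By Cauchy's estimates and Leibniz's rule,
\[
\big|\partial_{\xi_j}^K\big(e^{-tF(\lambda|\xi|)}\chi_Kp\big)\big|\le e^{C(d+1)}(CK)^K.
\]
Thus $\|(\lambda(x-x_0)_j)^Ku(t)\|\le e^{C(d+1)}(CK)^K$ for each $j$. This gives the third bound for $C_1$ large.
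\end{proof}

\subsection{Proofs of Theorems \ref{nec} and \ref{thick}}
Assume \eqref{obs}. After a translation, we may suppose that $|\omega\cap B(0,r)|\le e^{-\lambda r}$, with $r$ small and $\lambda\ge1/r$.

\emph{The case $m<1$.} If $\lambda r\ge C_1$, we use Lemma \ref{packet} with $x_0=0$, $d=0$ and $K=\lfloor\lambda r/C_1\rfloor$. Then \eqref{obs} gives $\lambda^{-n/2}e^{-TF(2\lambda)}\le C_{T,\omega}e^{-c\lambda r}$. For $r$ small, we deduce that
\begin{equation}\label{single}
\lambda r\le CTF(\lambda).
\end{equation}
For $r$ small, this also holds when $\lambda r<C_1$. Since $m<1$, we have $\int_{1/r}^\lambda\dd\rho/F(\rho)\le C\lambda/F(\lambda)$, and the conclusion follows.

\emph{The case $m=1$.} We use the family \eqref{R2} with $\phi=r^{-n}\phi_0(\cdot/r)$, where $\phi_0\in C_c^\infty(B(0,1/4))$ is non-negative with integral $1$. Then $|\widehat\phi(\xi)|\ge1/2$ for $|\xi|\le1/r$, and $\|\widehat\phi(\cdot+i\theta)\|_{L^1}\le Cr^{-n}e^{r|\theta|/2}$ for $\theta\in\R^n$.

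A square root $\zeta$ of $(\xi+i\theta)\cdot(\xi+i\theta)$ satisfies $|\Im\zeta|\le|\theta|$. So $|\zeta^2-\Lambda(i\tau)^2|\ge\beta^2/4$ when $|\theta|\le\beta/2$. We shift the contour in the Fourier inversion formula, with $\theta=0$ or $\theta=\beta x/(2|x|)$, and get
\[
|R_{i\tau}(x)|\le Cr^{-n}\beta^{-2}\min\big(1,e^{\beta r/4-\beta|x|/2}\big).
\]
Consequently,
\[
\|R_{i\tau}\|_{L^2(\omega)}\le Cr^{-n}\beta^{-2}\big(e^{-\lambda r/2}+\beta^{-n/2}e^{-\beta r/8}\big).
\]
Lemma \ref{outer} applies with $M=Cr^{-n}$ and $\sigma=r\min(\beta,\lambda)/8$. For $0<\mu\le P(1/r)$,
\[
\sigma^*(\mu)\ge\frac\mu{2\pi}\int_{P(1/r)}^{P(\lambda)}\frac{\sigma(\tau)}{\tau^2}\dd\tau\ge c\mu r\int_{1/r}^\lambda\frac{\dd\rho}{F(\rho)}.
\]
Suppose that $cr\int_{1/r}^\lambda\dd\rho/F(\rho)\ge2T$. Restricting the integral of Lemma \ref{outer} to $1/(2r)\le|\xi|\le1/r$, we obtain $e^{2TP(1/(2r))}\le C_{T,\omega}r^{-C}$. This is false for small $r$, and Theorem \ref{nec} is proved.

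In Theorem \ref{thick}, $(ii)\Rightarrow(iii)$ is clear, and $(i)$ always holds when $m>1$. If $m\le1$ and $(iii)$ holds, we apply Theorem \ref{nec} to a small ball disjoint from $\omega$ and let $\lambda\to+\infty$. This gives $(i)$. \qed

\section{Fractional heat equations}\label{s:frac}

In this section, $F(r)=r^m$ with $0<m\le1$. We shall use the decreasing sequence of open sets $U_p=\bigcup_{k\ge p}(2^{-k}\mathbb Z+(0,8^{-k}))$, $p\ge1$. An interval of length $2^{1-k}$ contains one of the intervals of generation $k$. Hence, for every interval $I$ with $|I|\le1$,
\begin{equation}\label{Up}
\tfrac1{64}\min(|I|,2^{-p})^3\le|U_p\cap I|\le2\cdot4^{-p}.
\end{equation}

\subsection{Proof of Corollary \ref{explicit}}
Let $\Psi(\lambda)=\int_1^{\max(1,\lambda)}\rho^{-m}\dd\rho$ and
\[
f_x(y)=\Psi\Big(\frac{\log(1/d_\omega(x,y))}{|x-y|}\Big),\qquad\Theta'=\lim_{\eps\to0}\sup_x\int_{x-\eps}^{x+\eps}f_x.
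\]
By Fubini's theorem, $\Theta_F(\omega)=\lim_{M\to+\infty}\sup_x\int_\R(f_x-M)_+$. The inequality $f_x\le M+(f_x-M)_+$ gives $\Theta'\le\Theta_F(\omega)$.

Conversely, assume that $S=\sup_x\int_{x-\eps}^{x+\eps}f_x$ is finite for some $\eps>0$. On each side of $x$, the function $f_x$ is non-increasing in $|y-x|$. So $f_x(y)\le S/\eps$ for $|y-x|\ge\eps$, and $\int_\R(f_x-M)_+\le S$ for $M\ge S/\eps$. Hence $\Theta_F(\omega)=\Theta'$.

Finally, for $|x-y|<1/e$, the function $f_x$ differs by $O(|\log|x-y||)$ from the integrand of the corollary, multiplied by $1/(1-m)$ when $m<1$. Theorem \ref{main} concludes the proof. \qed

\begin{ex}\label{anytime}
Let $m=1$, $T>0$, $J_i=[2i,2i+1/i]$ and $p_i=\lceil e^{\pi Ti}\rceil$. Set $\omega=\R\setminus\bigcup_{i\ge1}(J_i\setminus U_{p_i})$. Let $|x-y|<1/e$. For $y\in J_i$, \eqref{Up} gives
\[
\log\log(1/d_\omega(x,y))\le\pi Ti+C+\log\log(1/|x-y|).
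\]
The left-hand side is at least $\pi Ti-C$ if $x\in J_i$ as well. For $y\notin\bigcup J_i$, we have $d_\omega(x,y)\ge\min(|x-y|,\operatorname{dist}(y,\bigcup J_i))$. Corollary \ref{explicit} therefore yields $T_F(\omega)=T$.
\end{ex}

\subsection{Proof of Theorem \ref{exponents}}
The estimate \eqref{single} reads $\lambda r\le(CT)^{1/(1-m)}r^{-m/(1-m)}$, which proves the first assertion of $(i)$.

If $\omega\subset\R$ is $\alpha$-exponentially thick, then $\sup_x\ell_\lambda(x)\le C\lambda^{-1/(1+\alpha)}$ for large $\lambda$. When $\alpha<m/(1-m)$, this gives $\Theta_F(\omega)=0$. By Theorem \ref{main}, $T_F(\omega\times\R^{n-1})=0$, and $(ii)$ follows.

For $\alpha>0$, set $N_k=2^{k\alpha}$ and
\[
\omega_\alpha^n=\bigcup_{k\ge k_0}\big(2^{-k}\mathbb Z^n+(0,e^{-N_k})^n\big),
\]
where $k_0$ is such that $e^{-N_k}\le2^{-k-1}$ for $k\ge k_0$. This set is $\alpha$-exponentially thick. The cube $(-2^{-j-1},0)^n$ meets only small cubes of generations $k>j$, and at most $2^{(k-j)n}$ of generation $k$. In particular, $\omega^1_\alpha\times\R^{n-1}$ is not $\alpha'$-exponentially thick for any $\alpha'<\alpha$. Taking $\alpha<m/(1-m)$ close to $m/(1-m)$ shows that the exponent in $(i)$ is optimal.

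We prove $(iii)$ for the set $\omega=\omega^n_\alpha$ by counting dimensions. After decreasing $\alpha$ if necessary, we may assume that
\[
b:=\frac1\alpha+\frac1n-1>0\qquad\text{and}\qquad m(1+b)<1.
\]
Let $\eps,\eps_1>0$ be small and let $K$ be a large integer. Choose $r=2^{-j}$ with $\eps_1/2\le rK^b\le\eps_1$. We use Lemma \ref{packet} with $d=\lfloor\eps K\rfloor$ and $\lambda=4C_1K/r$, and with $x_0$ the centre of $\mathcal C=(-r/2,0)^n$.

Consider the small cubes that meet $\mathcal C$. Those with $N_k>K$ have total measure at most $e^{-K/2}$. For each of the others, with corner $y\in2^{-k}\mathbb Z^n$, we set $\nu_k=\lceil2K/N_k\rceil\le K$ and require that
\begin{equation}\label{vanish}
\partial^\gamma\Delta^lu(0,y)=0\qquad\text{for }|\gamma|<\nu_k,\ \gamma_n\le1,\ l\le2K.
\end{equation}
These conditions are linear in the polynomial $p$. Since $n-\alpha(n-1)=\alpha nb>0$, their number is at most
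\[
CK\sum_{N_k\le K}(2^kr)^n(K/N_k)^{n-1}\le CK^n(rK^b)^n\le C\eps_1^nK^n.
\]
The space of polynomials has dimension at least $(\eps K)^n/n!$. If $\eps_1$ is small in terms of $\eps$, some normalized $p$ therefore satisfies \eqref{vanish}. Writing $\partial_n^2=\Delta-\sum_{i<n}\partial_i^2$, we see that $\partial^\gamma\Delta^lu(0,y)=0$ for all $|\gamma|<\nu_k$ and $l\le K$.

Let $x$ belong to the small cube with corner $y$. On the support of $\chi_K$, the function $e^{-t\lambda^m|\xi|^m}$ differs by at most $e^{-K}$ from its Taylor polynomial of degree $K$ in $|\xi|^2-1$. The function $e^{i\lambda(x-y)\cdot\xi}$ differs from its Taylor polynomial of degree $\nu_k-1$ in $\xi$ by at most $(C\lambda e^{-N_k})^{\nu_k}$. This is at most $e^{-K}$, because $N_k\ge r^{-\alpha}$ is much larger than $\log\lambda$. The product of these two polynomials has zero integral against $e^{i\lambda(y-x_0)\cdot\xi}\chi_Kp$. Hence $|u(t,x)|\le e^{C(d+1)-K}$.

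We use the second bound of Lemma \ref{packet} on the remaining small cubes, and the third one outside $\mathcal C$. For $\eps$ small, we obtain
\[
\|u(t)\|_{L^2(\omega)}\le e^{C(d+1)-K/4}\le Ce^{-K/8},\qquad t\ge0.
\]
On the other hand, $\lambda^m=O(K^{m(1+b)})=o(K)$, so $\|u(T)\|\ge e^{-o(K)}$ for every fixed $T$. Thus \eqref{obs} fails for every $T$. \qed

\subsection{Proof of Proposition \ref{below}}
Let $m<1/2$ and $p_i=\lceil(2^{im}/i)^{1/(1-m)}\rceil$. Choose $i_0$ such that $(p_i)$ is non-decreasing for $i\ge i_0$, and set
\[
\omega=\{|x|>2^{-i_0}\}\cup\bigcup_{i\ge i_0}\big(U_{p_i}\cap\{2^{-i-1}<|x|<2^{-i}\}\big).
\]

\emph{Step 1: $\Theta_F(\omega)=+\infty$.} By \eqref{Up}, $d_\omega(0,2^{-i})\le e^{-p_i}$ for large $i$. So $\ell_\lambda(0)\ge2^{-i}$ for $\lambda\le\lambda_i:=2^ip_i$, and
\[
\int_{\lambda_i/2}^{\lambda_i}\ell_\lambda(0)\lambda^{-m}\dd\lambda\ge\frac1{2i}.
\]
These intervals of integration do not overlap, and the harmonic series diverges.

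\emph{Step 2: an estimate away from the origin.} Fix $T\in(0,1]$. Let $u(t)=e^{-tP(|D_x|)}g$ be of the form \eqref{sol} with $\eta=0$, and assume that $\|u\|_{0,\omega}\le1$. The set $\omega$ is open and dense, and its complement is compact. Proposition \ref{iteration} therefore applies, and we take $Q=2$.

Given $i$ large, choose $k$ with $N_k=2^k\in[10p_i,20p_i]$, and let $N\ge N_k$. Up to a null set, $\omega$ contains $U_{p_i}\cap\{|x|>2^{-i-1}\}$. By \eqref{Up}, an interval $I\subset\{|x|>2^{-i-1}\}$ with $|\omega\cap I|\le2e^{-N}$ has length at most $Ce^{-N/3}$, which is much smaller than $2^{-i}$. Hence, if $|x|\ge2^{-i}$ and $d_\omega(x,y)\le e^{-N_k}$, then $L_N(y)\le Ce^{-N/3}$. For $i$ large, it follows that $t_k(x)\le T$ when $|x|\ge2^{-i}$. Since $p_i=o(2^{im/(1-m)})$, we get for every $\eps>0$
\begin{equation}\label{away}
\|u\|_{T,\{|x|>s\}}\le C_\eps\exp\big(\eps s^{-m/(1-m)}\big),\qquad0<s\le1.
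\end{equation}

\emph{Step 3: removal of the singularity.} Let $\vartheta\in C_c^\infty(T,2T)$ be non-negative with integral $1$. Set $g_j=\int\vartheta^{(j)}(t)e^{-at}u(t)\dd t$ for $j=0,1,2$. Then $\widehat g_j=|\xi|^{mj}\widehat g_0$ and $|\widehat g_0|\ge e^{-2T|\xi|^m}|\widehat g|$. For $|\arg z|\le\pi$, set
\[
V_z=g_2-2\cos(\pi m)z^mg_1+z^{2m}g_0,
\]
so that
\[
\widehat{V_z}(\xi)=(|\xi|^m-e^{i\pi m}z^m)(|\xi|^m-e^{-i\pi m}z^m)\,\widehat g_0(\xi).
\]
Thus $\widehat{V_z}(z)$ vanishes on both sides of the cut $(-\infty,0)$, and equals $(2-2\cos\pi m)z^{2m}\widehat g_0(z)$ for $z>0$.

Let $b=T\cos(\pi m)/8$, which is positive because $m<1/2$. Let $s(z)=b(1+|z|^2)^{(m-1)/2}$, and let $\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. We define
\[
\Phi(z)=e^{-Tz^m}\int_\R\chi\Big(\frac x{s(z)}\Big)e^{-ixz}V_z(x)\dd x.
\]
We have $|e^{-Tz^m}|\le e^{-8b|z|^m}$, and $|e^{-ixz}|\le e^{2b|z|^m}$ on the support of the integrand. In particular, $\Phi$ tends to $0$ at infinity. By \eqref{away} with $\eps$ small,
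\begin{equation}\label{Vz}
\|V_z\|_{L^2(|x|>s(z))}\le Ce^{b|z|^m}.
\end{equation}
Here and below, $C$ does not depend on $u$. The derivative $\partial_{\bar z}$ only acts on the cutoff, so $|\partial_{\bar z}\Phi|\le Ce^{-b|z|^m}$.

For real $z$, taken on either side of the cut when $z<0$, write $\Phi(z)=e^{-Tz^m}\widehat{V_z}(z)-\mathcal R(z)$. The remainder $\mathcal R$ corresponds to the cutoff
\[
1-\chi(x/s(z))=\big(1-\chi(x)\big)+\big(\chi(x)-\chi(x/s(z))\big).
\]
The first term produces the Fourier transforms of the functions $(1-\chi)g_j$, which are bounded in $L^2$ by \eqref{away}, multiplied by rapidly decreasing factors. By \eqref{Vz}, the second term contributes $O(e^{-b|z|^m})$. Hence $\|\mathcal R\|_{L^1}+\|\mathcal R\|_{L^2}\le C$.

On the cut, $\Phi=-\mathcal R$. The Cauchy--Pompeiu formula in the slit plane then gives $|\Phi(\xi)|\le C$ for $\xi\ge1$. Therefore
\[
e^{-3T\xi^m}|\widehat g(\xi)|\le C(1+|\mathcal R(\xi)|),\qquad\xi\ge1.
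\]
Negative frequencies are treated in the same way, since \eqref{away} is invariant under $x\mapsto-x$. We conclude that $\|u(4T)\|\le C$. Lemma \ref{finite} gives $T_F(\omega)\le4T$, and $T$ is arbitrarily small. \qed

\section{Appendix}

We prove Lemma \ref{finite}. By density, its hypothesis holds whenever $\widehat g$ vanishes on $B(0,r_*)$. Let $T>T_0$, $g\in L^2(\R^n)$, $u(t)=e^{-tP(|D_x|)}g$ and $\mathcal O=\|u\|_{L^2((0,T)\times\omega)}$. Write $u=u_1+u_2$, where $u_1$ contains the frequencies $|\xi|<r_*$. By Plancherel's theorem,
\[
\sup_{0\le t\le T}\|u_1(t)\|+\|u_2\|_{T,\R^n}\le C\|u(T)\|.
\]
The hypothesis, applied to $u_2$, then gives
\begin{equation}\label{almost}
\|u(T_0)\|\le C_1(\mathcal O+\|u(T)\|).
\end{equation}
Choose $M>\inf P$ with $C_1e^{-(T-T_0)M}\le1/4$. Let $\varphi$ be continuous with compact support in $[\inf P,+\infty)$, and equal to $1$ on $[\inf P,M]$. Since $P\to+\infty$, the function $v=\varphi(P(|D_x|))u(T_0)$ has its frequencies in a fixed ball. By \eqref{kov},
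\[
C_1\|u(T)\|\le C_2\|v\|_{L^2(\omega)}+\tfrac14\|u(T_0)\|.
\]
The functions $\mu\mapsto\int_0^{T-T_0}k(t)e^{-t\mu}\dd t$, with $k\in L^2(0,T-T_0)$, are dense in $C_0([\inf P,+\infty))$. Indeed, the Laplace transform of a measure that annihilates them vanishes on an interval, so this measure is zero. Approximating $\varphi$ within $1/(4C_2)$ by such a function, we get
\[
C_2\|v\|_{L^2(\omega)}\le C\mathcal O+\tfrac14\|u(T_0)\|.
\]
We insert the last two estimates in \eqref{almost} and obtain $\|u(T_0)\|\le C\mathcal O$. This implies \eqref{obs} in time $T$. \qed

\end{document}
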